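\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbf s}
\newcommand{\dd}{\mathrm d}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{Scaling limits at the extinction time\\
for general self-similar fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a self-similar fragmentation of index $\alpha<0$, blocks break faster as they
get smaller, and nothing is left after a finite time $\zeta$. Goldschmidt and Haas
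obtained a scaling limit for the block sizes just before $\zeta$ for the stable
fragmentations, and for finite conservative dislocation measures $\nu$ satisfying a
moment condition. They conjectured that the limit exists for generic nongeometric
fragmentations. We prove this and give a necessary and sufficient condition for
convergence, valid for every dislocation measure, finite or infinite, conservative
or not, with or without erosion. In the nongeometric case it is enough that
$\int\log(1/s_1)\,\nu(\dd\s)<\infty$, and this is also necessary when $\nu$ is
finite or $\alpha\le-1$. The proof rests on a sequence of exact regenerations along
the last fragment to disappear.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A self-similar fragmentation describes an object of unit mass which falls apart at
random. Its state $F(t)=(F_1(t),F_2(t),\ldots)$ at time $t$ is the ranked list of
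the masses of its blocks, an element of
\[
\mathcal S=\Bigl\{\s=(s_1,s_2,\ldots):\ s_1\ge s_2\ge\cdots\ge0,\
\|\s\|_1=\sum_i s_i<\infty\Bigr\},
\]
which we equip with the $\ell_1$-distance. The process starts from
$\mathbf 1=(1,0,\ldots)$. Distinct blocks evolve independently, and a block of mass
$x$ evolves like $(xF(x^\alpha t),t\ge0)$. Bertoin \cite{B01,B02} showed that the
law of $F$ is determined by the index $\alpha$, an erosion coefficient $c\ge0$, and
a dislocation measure $\nu$ on $\{\|\s\|_1\le1\}$ with
\[
\nu(\{\mathbf 1\})=0,\qquad \int(1-s_1)\,\nu(\dd\s)<\infty .
\]
A block of mass $x$ is replaced by blocks of masses $x\s$ at rate
$x^\alpha\nu(\dd\s)$, and erodes at speed $cx^{1+\alpha}$. Our only standing
assumptions are that $\alpha<0$ and $\nu\ne0$. We write $a=-\alpha$.

The process reaches $\mathbf 0=(0,0,\ldots)$ at an almost surely finite
\emph{extinction time} $\zeta$ \cite{B03}. Setting $F(t)=\mathbf 1$ for $t<0$, we
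study the limit as $\eps\to0$ of
\[
\hat F_\eps(t)=\eps^{1/\alpha}F\bigl((\zeta-\eps t)-\bigr),\qquad t\ge0,
\]
in the Skorokhod space of c\`adl\`ag paths from $[0,\infty)$ to $\mathcal S$.

There turn out to be exactly two obstructions to convergence. The first is
periodicity. We call the fragmentation \emph{geometric} if $c=0$ and, for some
$r\in(0,1)$,
\begin{equation}\label{geo}
s_i\in\{0,r,r^2,\ldots\}\quad\text{for all $i$, for $\nu$-almost every }\s .
\end{equation}
The second is that the last surviving block may collapse too abruptly. To express
this, take a Poisson point process $(v,\s(v))$ with intensity $\dd v\,\nu(\dd\s)$,
$v\geq0$, and mark each atom with independent copies $(\zeta_{v,j})_{j\ge2}$ of
$\zeta$. Put
\begin{equation}\label{ll}
m_u=e^{-cu}\prod_{v\le u}s_1(v),\qquad \ell_u=\int_0^um_v^a\,\dd v,\qquad
Y_v=\sup_{j\ge2}s_j(v)^a\zeta_{v,j},
\end{equation}
and
\begin{equation}\label{V}
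V_u=\sup_{v\le u}\ m_u^{-a}\bigl(m_{v-}^aY_v-(\ell_u-\ell_v)\bigr)^+,\qquad
p(z)=\P(V_1\le z).
\end{equation}
The supremum is over atoms, $\sup\varnothing=0$, and $V_u=\infty$ if $m_u=0$. Here
$m$ is the mass of the block obtained by always following the largest piece, and
$V_u$ is the remaining lifetime of the pieces it has shed, measured in its own time
scale. Our condition is
\begin{equation}\tag{H}\label{H}
\E\bigl[p(\zeta)/\zeta\bigr]<\infty .
\end{equation}

\begin{teo}\label{main}
\textup{(i)} If \eqref{H} holds and the fragmentation is not geometric, then
\[
(\hat F_\eps,\zeta)\xrightarrow{\ \mathrm{law}\ }(C_\infty,\zeta)
\qquad\text{as }\eps\to0,
\]
where $C_\infty$ is a c\`adl\`ag $\mathcal S$-valued process independent of $\zeta$.
For every $b>0$, $(b^{1/\alpha}C_\infty(bt),t\geq0)$ has the law of $C_\infty$.
Almost surely $C_\infty(0)=\mathbf 0$ and $C_\infty(t)\ne\mathbf 0$ for all $t>0$.
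If $\nu(s_2>0)>0$, then $\P(C_{\infty,i}(1)>0)>0$ for every $i\ge1$.

\textup{(ii)} If \eqref{H} holds and the fragmentation is geometric, let $r$ be the
smallest number satisfying \eqref{geo}. For each $x\in[0,1)$, $(\hat F_\eps,\zeta)$
converges in law along $\eps=r^{a(n+x)}$, $n\to\infty$, to a pair with independent
components. Different values of $x$ give different limits.

\textup{(iii)} If \eqref{H} fails, then
$\eps^{1/\alpha}\|F(\zeta-\eps)\|_1\to\infty$ in probability as $\eps\to0$.
\end{teo}

Thus $\hat F_\eps$ converges in law as $\eps\to0$ if and only if the fragmentation
is nongeometric and \eqref{H} holds. In that case $C_\infty$ has no fixed jump
times, by self-similarity, and so $\eps^{1/\alpha}F(\zeta-\eps)$ converges in law to
$C_\infty(1)$.

Condition \eqref{H} involves the law of $\zeta$, which is rarely explicit. The next
result decides it from $\nu$ and $\alpha$ in a wide range of cases.

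\begin{teo}\label{crit}
\textup{(i)} Condition \eqref{H} holds whenever
\begin{equation}\tag{L}\label{L}
\int\log(1/s_1)\,\nu(\dd\s)<\infty .
\end{equation}

\textup{(ii)} If $\int(1-s_1)^a\,\nu(\dd\s)<\infty$, in particular if $\nu$ is finite
or $\alpha\le-1$, then \eqref{H} and \eqref{L} are equivalent.

\textup{(iii)} If $\liminf_{x\to0}x^a\nu(s_2>x)>0$, then \eqref{H} holds, whether or
not \eqref{L} does.
\end{teo}

Condition \eqref{L} places no restriction on the small dislocations. It holds, for
example, for every conservative measure with a bounded number of pieces, whatever the
index. In the other direction, consider the finite measure which splits a block into
$N$ equal pieces at rate $1/(N\log^2N)$, for each $N\ge2$. It is conservative and
nongeometric, yet the rescaled mass tends to infinity. Adding this measure to that of
the Brownian fragmentation, with $\alpha=-1/2$, gives an example in which \eqref{L}
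fails and convergence holds.

The problem was introduced by Goldschmidt and Haas. In \cite{GH10} they treated the
stable fragmentations by excursion theory. In \cite[Theorem 1.1]{GH16} they proved
the conclusion of Theorem~\ref{main}(i) when $c=0$ and $\nu$ is a nongeometric
conservative probability measure with $\int s_1^{-1-\delta}\nu(\dd\s)<\infty$ for
some $\delta>0$. They conjectured there that it holds for generic nongeometric
fragmentations of negative index. Theorems~\ref{main} and~\ref{crit} prove this
conjecture and identify its exceptions. For finite geometric measures, \cite{GH16}
gives subsequential limits for the last fragment, and Theorem~\ref{main}(ii) contains
the functional version anticipated in \cite[Remark 8.2]{GH16}. The tail of $\zeta$
has since been studied in considerable generality by Haas \cite{Haas}, but we know of
no later progress on the conjecture.

We take three ideas from \cite{GH16}: the use of the last fragment as a spine, the
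variable $Z$ which measures its remaining lifetime in its own time scale, and the
construction of the limit from a biased two-sided stationary sequence. In
\cite{GH16}, $Z$ is observed at the successive jumps of the spine and studied through
its transition density, which requires $\nu$ to be finite. We work instead with the
\emph{threshold} $W$, the remaining lifetime of everything off the spine. Given the
rest of the process, the last fragment is an ordinary fragmentation conditioned on
$\{\zeta>W\}$, an event of positive probability (Section~\ref{secLast}). From time
to time it outlives the threshold without losing much mass, and the past is then
forgotten completely (Section~\ref{secReg}). This plays the role of the splitting
technique for Harris chains \cite{AN,Num}, and it reduces the problem to the
classical renewal theorem. In Section~\ref{secMean} we show that the renewal process
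has finite mean precisely under \eqref{H}. Theorem~\ref{main} is proved in
Section~\ref{secConv} and Theorem~\ref{crit} in Section~\ref{secCrit}. The Appendix
checks that $F$ is c\`adl\`ag for the $\ell_1$-distance in our generality.

Throughout, $C$ denotes a finite constant whose value may change.

\section{The last fragment and its threshold}\label{secLast}

\subsection{Background}\label{secBack}

We use the construction of $F$ by a time change; see \cite[Chapter 3]{Book} or
\cite[Section 2.1]{Ste}. Let $\Pi=(\Pi(u),u\ge0)$ be the homogeneous fragmentation
with characteristics $(c,\nu)$, taking values in the partitions of $\N$. We call its
parameter $u$ the \emph{stage}, and keep the word \emph{time} for $F$. The mass $|B|$
of a set $B\subset\N$ is its asymptotic frequency. A \emph{block} always means a class
of positive mass; the other classes are singletons, called \emph{dust}. If
$\Pi_{(n)}(u)$ is the class of $n$, then the integer $n$ reaches stage $u$ at time
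$\int_0^u|\Pi_{(n)}(v)|^a\dd v$ and dies at time
\[
e_n=\int_0^\infty|\Pi_{(n)}(v)|^a\,\dd v .
\]
The sequence $F(t)$ lists the masses of the blocks occupied at time $t$, and
$\zeta=\sup_ne_n$. We regard all these quantities as functionals of $\Pi$, and write,
for instance, $\zeta(\Pi')$ for their value on another process $\Pi'$. We need three
standard facts.

\medskip\noindent\textbf{(F1)} For a block $B$ of $\Pi(u)$, let $\Pi^B$ be the
restriction of $\Pi(u+\cdot)$ to $B$, relabeled increasingly by $\N$. Given
$(\Pi(v),v\le u)$, the $\Pi^B$ are independent copies of $\Pi$. The same is true of
the blocks present at a fixed time $t$, given the history up to time $t$.

\medskip\noindent\textbf{(F2)} The process $\xi_u=-\log|\Pi_{(1)}(u)|$ is a possibly
killed subordinator with drift $c$ and L\'evy measure
$\int\sum_{i:s_i>0}s_i\delta_{-\log s_i}\,\nu(\dd\s)$. Summing over the blocks of
$\Pi(u)$, we have $\E\sum_B|B|f(|B|)=\E[f(e^{-\xi_u});\xi_u<\infty]$, and
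\begin{equation}\label{phi}
\E\sum_B|B|^2=e^{-\phi u},\qquad
\phi=2c+\int\Bigl(1-\sum_is_i^2\Bigr)\nu(\dd\s)>2c .
\end{equation}

\noindent\textbf{(F3)} Let $L_u$ be the \emph{locally largest} block at stage $u$,
obtained by following a largest piece at each dislocation (compare \cite{Ber,BCR}).
By the Poissonian construction of $\Pi$, its dislocations $(v,\s(v))$ form a Poisson
point process of intensity $\dd v\,\nu(\dd\s)$, and its mass and clock are the
processes $m$ and $\ell$ of \eqref{ll}. An integer which leaves $L$ at stage $v$ either
becomes dust or enters one of the \emph{side pieces}, of masses $m_{v-}s_j(v)$,
$j\ge2$. These evolve as independent copies of $\Pi$, and we take the marks
$\zeta_{v,j}$ to be their extinction times.

\medskip
Set $z^*=1/(ac)$, with $z^*=\infty$ if $c=0$, and
\[
\psi_u(z)=\int_0^ue^{-acv}\,\dd v+e^{-acu}z\le u+z .
\]
The map $\psi_u$ sends $[0,z^*)$ into itself. On this interval $\psi_u(z)$ is
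strictly increasing in both variables, and $\psi_u(0)\to z^*$ as $u\to\infty$. Along
any line of descent, $e^{cu}$ times the mass is nonincreasing, so $\zeta\le z^*$.
A reader interested only in $c=0$ may read $\psi_u(z)=u+z$ throughout.

Since $\zeta\le\int_0^\infty\max_{B\in\Pi(u)}|B|^a\,\dd u$, Minkowski's inequality and
\eqref{phi} show that $\zeta$ has moments of all orders. Bounding a supremum by a sum,
we get, for independent copies $\zeta_j$ of $\zeta$, numbers $y_j\ge0$ and $q\ge1$,
\begin{equation}\label{mom}
\E\Bigl[\sup_j\,(y_j^a\zeta_j)^{q/a}\Bigr]\le C_q\sum_jy_j^q .
\end{equation}
In particular the nonincreasing function
\[
\lambda(y)=\int\P\Bigl(\sup_{j\ge2}s_j^a\zeta_j>y\Bigr)\nu(\dd\s)
\]
is finite for $y>0$. It is the rate of atoms with $Y_v>y$. We put
$\Lambda=\int_0^1\lambda(y)\,\dd y\in[0,\infty]$.

\subsection{The extinction time}\label{secExt}

We start with the process $V$ of \eqref{V}. Parts (ii) and (iv) below are in the
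spirit of Shepp's criterion for random covering \cite{Shepp}. Write
$\tilde m_u=e^{cu}m_u$.

\begin{lem}\label{lemV}
We have $V_u\to0$ in probability as $u\to0$. Moreover, for $u>0$, $z,w\geq0$ and
$\eta\in(0,1)$:
\begin{itemize}
\item[\textup{(i)}] $\P(\tilde m_u>1-\eta,\ V_u\le\eta)>0$;
\item[\textup{(ii)}] $\P(V_u\le z)\le\exp\bigl(-\int_z^{z+u}\lambda(y)\,\dd y\bigr)$;
\item[\textup{(iii)}] $\P(V_u\le z,\ \ell_u\ge w)\ge\P(V_u\le z)\,\P(\ell_u\ge w)$;
\item[\textup{(iv)}] if $\Lambda<\infty$ and $z<\psi_u(0)$, then
$\P(V_u=0,\ \ell_u>z)>0$.
\end{itemize}
\end{lem}

\begin{proof}
The side pieces born by stage $u$ have total mass at most $1-\tilde m_u$. By
\eqref{mom}, the conditional probability of $\{V_u>\eta\}$ given the unmarked atoms is
at most $C\eta^{-1/a}(1-\tilde m_u)/m_u$. This gives the first assertion. It also
gives (i), since the driftless subordinator $-\log\tilde m$ is arbitrarily small at
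stage $u$ with positive probability.

For (ii), note that $V_u\ge Y_v-(u-v)$. So $V_u\le z$ forbids every atom with
$v\le u$ and $Y_v>z+u-v$.

Inserting an atom at $v_0\le u$ decreases $m$ and $\ell$. It adds a term to the
supremum in \eqref{V}, and decreases none of the existing terms: if the new atom has
$s_1>0$, those with $v>v_0$ are unchanged and those with $v<v_0$ can only grow. The
Harris--FKG inequality \cite[Theorem 20.4]{LP} says that decreasing events of a
Poisson process are positively correlated, and (iii) follows.

For (iv), choose $\eta$ with $(1-\eta)^a\psi_u(0)>z$ and put
$\theta=(1-\eta)^ae^{-acu}$. The events $\{\tilde m_u>1-\eta\}$ and
$\{Y_v\le\theta(u-v)\text{ for all }v\le u\}$ are decreasing. Both have positive
probability, that of the second being $\exp(-\int_0^u\lambda(\theta v)\dd v)$. On their
intersection $V_u=0$ and $\ell_u>z$.
\end{proof}

Let $G(z)=\P(\zeta\le z)$ and $\bar G=1-G$.

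\begin{lem}\label{lemG}
The function $G$ is continuous, $\bar G>0$ on $[0,z^*)$, and
$G(z)\le\P(\ell_\infty\le z)\le Cz$. If $\nu(\{\mathbf 0\})=0$, then $G(z)=o(z)$ as
$z\to0$.
\end{lem}

\begin{proof}
We have $\zeta\ge\ell_\infty\ge\tilde m_u^a\psi_u(0)$ for every $u$, so
Lemma~\ref{lemV}(i) gives $\bar G>0$ on $[0,z^*)$. Let $\tau=\inf\{v:m_v^a<1/2\}$. If
$\ell_\infty\le z$, then $\tau\le2z$, and
$\P(\tau\le2z)\le2\E[1-m_{2z}^a]\le Cz$. If, in addition, no atom in $[0,2z]$ has
$s_1<\delta$, then $m_\tau^a\ge\delta^a/2$. The strong Markov property at $\tau$ gives
\[
\P(\ell_\infty\le z)\le2z\,\nu(s_1<\delta)+Cz\,\P(\ell_\infty\le2z\delta^{-a}).
\]
Letting $z\to0$ and then $\delta\to0$ proves the last assertion.

It remains to exclude atoms. If $\nu$ is finite, let $\tau'$ be the stage of the first
dislocation and $\s$ its value. Then $\zeta=\psi_{\tau'}(\sup_js_j^a\zeta_j)$, where
the supremum is smaller than $z^*$ and independent of the exponential variable
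$\tau'$. Since this expression is strictly increasing in $\tau'$, $\zeta$ has no atom.

If $\nu$ is infinite, put $\zeta'_u=\ell_u+m_u^a\zeta(\Pi^{L_u})$ on $\{m_u>0\}$. This
equals $\zeta$ when $\zeta(\Pi^{L_u})>V_u$, an event whose probability tends to $1$ as
$u\to0$. List the atoms in $[0,u]\times\{s_1<1-\delta\}$ in random order. If there is
at least one, condition on everything except the stage $v$ of the first in the list.
Then $v$ is uniform on $[0,u]$, $m_u$ does not depend on $v$, and $\ell_u$ is strictly
increasing in $v$ when $m_u>0$. So
$\P(m_u>0,\zeta'_u=z)\le e^{-u\nu(s_1<1-\delta)}$. Let $\delta\to0$ and then $u\to0$.
\end{proof}

\subsection{Building the spine}

For a block $B$ of $\Pi(u)$, let $T(B)$ be the time at which its elements reach stage
$u$, and set
\[
D(B)=T(B)\vee\sup_{n\notin B}e_n,\qquad W(B)=|B|^{-a}\bigl(D(B)-T(B)\bigr).
\]
We call $W(B)$ the \emph{threshold} of $B$. Note that $W(L_u)=V_u$. The block $B$ is
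\emph{last} if $\zeta(\Pi^B)>W(B)$, that is, if its death time
$T(B)+|B|^a\zeta(\Pi^B)$ exceeds $D(B)$. At most one block of $\Pi(u)$ is last. We
denote it by $B_u$, and put $B_u=\varnothing$ if there is none. When
$B_u\ne\varnothing$, write $X_u,T_u,D_u,W_u,\Pi^u$ for
$|B_u|,T(B_u),D(B_u),W(B_u),\Pi^{B_u}$, and let
\[
Z_u=\zeta(\Pi^u)=X_u^{-a}(\zeta-T_u)>W_u,\qquad
W_u^w=X_u^{-a}\bigl((w\vee D_u)-T_u\bigr).
\]
Thus $W^w$ is the threshold in the presence of an extra competitor which dies at time
$w$.

It is immediate from the definitions that $B_{u+v}\ne\varnothing$ if and only if
$B_u\ne\varnothing$ and $B_v(\Pi^u)\ne\varnothing$. In that case $B_{u+v}\subset B_u$,
$X_{u+v}=X_uX_v(\Pi^u)$ and $D_{u+v}=D_u\vee(T_u+X_u^aD_v(\Pi^u))$, so that
\begin{equation}\label{flow}
W_{u+v}=W_v^{W_u}(\Pi^u).
\end{equation}
Since $X_v\le e^{-cv}$, we also have
\begin{equation}\label{back}
w\vee D_v\le v+W_v^w,\qquad W_u\le\psi_v(W_{u+v}),\qquad Z_u\le\psi_v(Z_{u+v}).
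\end{equation}

Let $\G_u$ be generated by $(\Pi(v),v\le u)$, the set $B_u$, and the restriction of the
whole process $\Pi$ to $\N\setminus B_u$. As $B_u$ decreases, $(\G_u)$ is a filtration.
The processes $X,T,W$ are adapted to it. For $0\le w<z^*$, write
$\P_w=\P(\,\cdot\mid\zeta>w)$.

\begin{lem}\label{key}
On $\{B_u\ne\varnothing\}$, the conditional law of $\Pi^u$ given $\G_u$ is $\P_{W_u}$.
\end{lem}

\begin{proof}
List the blocks of $\Pi(u)$ by their least elements as $B^1,B^2,\ldots$. Let
$\chi\ge0$ be $\G_u$-measurable. On $\{B_u=B^i\}$ it equals a function $\chi_i$ of
$(\Pi(v),v\le u)$ and of the restriction of $\Pi$ to $\N\setminus B^i$. By (F1),
$\Pi^{B^i}$ is independent of $(\chi_i,W(B^i))$. As
$\{B_u=B^i\}=\{\zeta(\Pi^{B^i})>W(B^i)\}$, we get for $f\ge0$
\[
\E[\chi f(\Pi^u);B_u=B^i]
=\E\bigl[\chi_i\,\bar G(W(B^i))\,\E_{W(B^i)}[f]\bigr]
=\E\bigl[\chi\,\E_{W_u}[f];B_u=B^i\bigr].
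\]
Now sum over $i$.
\end{proof}

In particular, almost sure properties of $\Pi$ hold for $\Pi^u$. We will often use the
events
\[
E_{u,\eta}=\{B_u\ne\varnothing,\ X_u>(1-\eta)e^{-cu},\ W_u\le\eta\}\in\G_u ,
\]
on which $T_u\ge(1-\eta)^a\psi_u(0)$. Since $L_u$ is last with conditional probability
$\bar G(V_u)$, Lemma~\ref{lemV}(i) shows that
\begin{equation}\label{access}
\P(E_{u,\eta})>0\qquad\text{for all }u>0,\ \eta\in(0,1).
\end{equation}

The next lemma is the source of all our recurrence estimates. Let $\kappa=a\phi/2$. By
\eqref{phi}, $1/\kappa<z^*$, and we fix $z_1\in(1/\kappa,z^*)$ for the rest of the
paper. Since $\dd T_v=X_v^a\dd v$,
\begin{equation}\label{I}
I_u:=\int_0^u\frac{\dd v}{Z_v}=\log\frac{\zeta}{\zeta-T_u}
\qquad\text{on }\{B_u\neq\varnothing\}.
\end{equation}

\begin{lem}\label{rec}
Almost surely on the event that $B_u\ne\varnothing$ for all $u$, we have
$\liminf_{u\to\infty}I_u/u\ge\kappa$. On this event, for every $h>0$,
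$W_{nh}\le\psi_h(z_1)$ for infinitely many $n\in\N$.
\end{lem}

\begin{proof}
We have $\zeta-T_u\le\sup_B|B|^a\zeta(\Pi^B)$, the supremum being over the blocks of
$\Pi(u)$. So \eqref{phi} and \eqref{mom} give
$\E[(\zeta-T_u)^{2/a};B_u\ne\varnothing]\le Ce^{-\phi u}$. The first claim follows from
\eqref{I}, the Borel--Cantelli lemma at integer stages, and monotonicity. It implies that
$Z_v\le z_1$ for arbitrarily large $v$. For such a $v$ and $n=\lfloor v/h\rfloor$,
\eqref{back} gives $W_{nh}<Z_{nh}\le\psi_h(z_1)$.
\end{proof}

We call the fragmentation \emph{degenerate} if $\nu(\{\mathbf 0\})>0$ and
$\Lambda<\infty$.

\begin{prop}\label{exist}
In the nondegenerate case, almost surely $B_u\ne\varnothing$ for all $u$. In the
degenerate case, $\eps^{1/\alpha}F_1(\zeta-\eps)\to\infty$ almost surely.
\end{prop}

\begin{proof}
Fix $\eta>0$. The death times of the blocks of $\Pi(\eta)$ are distinct, by (F1) and
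Lemma~\ref{lemG}. Only finitely many exceed any given number larger than $\eta$, because
$T(B)\le\eta$ and $\sum_B|B|\zeta(\Pi^B)^{1/a}<\infty$. An integer which is dust at stage
$\eta$ dies by time $\eta$. Hence, almost surely,
\begin{equation}\label{short}
\zeta>\eta\quad\Longrightarrow\quad B_\eta\ne\varnothing .
\end{equation}
So the nonincreasing function $f(u)=\P(B_u\ne\varnothing)$ has $f(0+)=1$. Applying
\eqref{short} to $\Pi^v$ and using Lemma~\ref{key},
\[
f(v)-f(v+\eta)\le\P(B_v\ne\varnothing,Z_v\le\eta)
\le G(\eta)\,\P(B_v\ne\varnothing,W_v<\eta).
\]
Integrating over $v\in[0,u]$ and dividing by $\eta$, we obtain
\begin{equation}\label{haz}
f(\eta)-f(u)\le\frac{G(\eta)}\eta\int_0^u\P(B_v\ne\varnothing,W_v<\eta)\,\dd v .
\end{equation}
If $\nu(\{\mathbf 0\})=0$, the right-hand side tends to $0$ with $\eta$, by
Lemma~\ref{lemG}. Suppose instead that $\Lambda=\infty$, and fix $v>0$. By (F2), no block
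mass jumps at stage $v$. So every block $B$ of $\Pi(v)$ carries more than half the mass
of its ancestor $B'$ at some rational stage $v'<v$. It is then the locally largest
descendant of $B'$, and $W(B)\ge V_{v-v'}(\Pi^{B'})>0$ by Lemma~\ref{lemV}(ii). As
$G(\eta)\le C\eta$, the right-hand side of \eqref{haz} again tends to $0$. In both cases
$f\equiv1$.

Now consider the degenerate case, and let $u_\infty=\sup\{u:B_u\ne\varnothing\}>0$. Put
$z=\psi_1(z_1)$ and choose $u$ with $\psi_u(0)>z$. With probability
\[
\nu(\{\mathbf 0\})\int_u^{u+1}\P(V_v=0,\ \ell_v>z)\,\dd v,
\]
the block $L$ is turned into dust at a stage $v\in[u,u+1]$ with $V_{v-}=0$ and
$\ell_v>z$. This probability is positive by Lemma~\ref{lemV}(iv), and on this event
$\zeta>z$ and $B_{u+1}=\varnothing$. By Lemma~\ref{key}, $\P(u_\infty<\infty\mid\G_n)$ is
therefore bounded below on $\{B_n\ne\varnothing,W_n\le z\}$. L\'evy's zero--one law and
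Lemma~\ref{rec} give $u_\infty<\infty$ almost surely. Applying \eqref{short} to $\Pi^v$
for rational $v$ and $\eta$, and then \eqref{back}, we see that $Z_v\le u_\infty-v$ for all
$v<u_\infty$. So $T_v\uparrow\zeta$ as $v\uparrow u_\infty$, and for $\eps=\zeta-T_v$ we
have $\eps^{1/\alpha}F_1(\zeta-\eps)\ge Z_v^{-1/a}\to\infty$.
\end{proof}

\section{Regeneration along the spine}\label{secReg}

In Sections~\ref{secReg} and~\ref{secMean} the fragmentation is assumed to be
nondegenerate.

\subsection{A renewal process}

Fix a step $h>0$, to be chosen in Lemma~\ref{arith}. Let
\[
A=\{\Pi(h)\text{ has a block of mass greater than }e^{-ch}/2\},\qquad
z_0=2^{-a}\psi_h(0),\qquad \Q=\P(\,\cdot\mid A).
\]
We have $\P(A)>0$ by \eqref{access}, and we write $\Q[\,\cdot\,]$ for expectation under
$\Q$. On $A$ the large block reaches stage $h$ after time $z_0$, so
\begin{equation}\label{onA}
\zeta>D_h\ge z_0\qquad\text{on }A.
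\end{equation}

\begin{defn}
A stage $u\in\{0,h,2h,\ldots\}$ is a \emph{regeneration} if $W_u\le z_0$ and
$\Pi^u\in A$.
\end{defn}

This event belongs to $\G_{u+h}$. When it occurs, \eqref{flow} and \eqref{onA} give
\begin{equation}\label{forget}
W_{u+v}=W_v(\Pi^u)\qquad\text{for all }v\ge h .
\end{equation}
So the regenerations of $\Pi$ from $u$ onwards are those of $\Pi^u$, shifted by $u$.

\begin{lem}\label{reach}
For every $z<z^*$ there are $k\in\N$ and $\beta>0$ with the following property. For all
$n$, on $\{W_{nh}\le z\}$, with conditional probability at least $\beta$ given $\G_{nh}$,
the stage $(n+k)h$ is a regeneration and $X_{(n+k)h}\ge\frac12e^{-ckh}X_{nh}$.
\end{lem}

\begin{proof}
Choose $k$ and $\eta\le z_0\wedge\frac12$ with $(1-\eta)^a\psi_{kh}(0)>z$. Let
$E=E_{kh,\eta}\cap\{\Pi^{kh}\in A\}$. By Lemma~\ref{key}, \eqref{access} and \eqref{onA},
$\beta:=\P(E)\ge\P(E_{kh,\eta})\P(A)>0$. On $E$ we have $T_{kh}>z$. So for $w\le z$,
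$\P_w(E)\ge\beta$, and $W^w_{kh}=W_{kh}\le z_0$ on $E$. Apply this to $\Pi^{nh}$, using
Lemma~\ref{key} and \eqref{flow}.
\end{proof}

By Lemmas~\ref{rec} and~\ref{reach} and L\'evy's zero--one law, there are almost surely
infinitely many regenerations $u_0<u_1<\cdots$. Set
\[
\Pi_k=\Pi^{u_k},\qquad S_k=-a\log X_{u_k},\qquad \Delta=S_1-S_0 .
\]
Then $S_{k+1}-S_k=\Delta(\Pi_k)$, and $u_0=S_0=0$ under $\Q$. Let $\K_k$ be generated by
the events $E\cap\{u_k=nh\}$ with $n\ge0$ and $E\in\G_{nh}$. Since
$\{u_k=nh\}\in\G_{(n+1)h}$, these $\sigma$-fields increase. The sequence $(S_k)$ is adapted
to them, and $(\Pi(v),v\le kh)$ is $\K_k$-measurable.

\begin{prop}\label{regen}
For each $k\geq0$, $\Pi_k$ has law $\Q$ and is independent of $\K_k$.
\end{prop}

\begin{proof}
We can write $\{u_k=nh\}=E'\cap\{\Pi^{nh}\in A\}$, where $E'\in\G_{nh}$ is the event that
$W_{nh}\le z_0$ and there are exactly $k$ regenerations before $nh$. By Lemma~\ref{key} and
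\eqref{onA}, for $E\in\G_{nh}$ and $f\geq0$,
\[
\E[f(\Pi_k);E\cap\{u_k=nh\}]=\Q[f]\ \E\Bigl[\frac{\P(A)}{\bar G(W_{nh})};E\cap E'\Bigr].
\]
Comparing with the case $f=1$ gives the result.
\end{proof}

Consequently $(S_k)$ is a delayed renewal process. Its nonnegative increments have mean
\[
\mu=\Q[\Delta]\in(0,\infty],
\]
which is positive because $X_u\to0$ by \eqref{phi}. Moreover $(\Pi_k)_{k\ge0}$ is
stationary, since $\Pi_{k+1}$ is a fixed function of $\Pi_k$.

\subsection{Arithmeticity}

\begin{lem}\label{arith}
The step $h$ can be chosen so that the law of $\Delta$ under $\Q$ is nonarithmetic in the
nongeometric case, and has span $a\log(1/r)$ in the geometric case, where $r$ is the
smallest number satisfying \eqref{geo}.
\end{lem}

\begin{proof}
Suppose that $\Delta\in d\Z$ $\Q$-almost surely, for some $d>0$. We first show that
\begin{equation}\label{lattice}
a\log X_h\in d\Z\qquad\P\text{-almost surely}.
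\end{equation}
The class $\Phi(\Pi)=S_k\bmod d$ does not depend on $k$, and it vanishes on $A$. If $u\ge h$
is a regeneration of $\Pi$, then $u-h$ is one of $\Pi^h$, since $W_{u-h}(\Pi^h)\le W_u$.
Therefore, almost surely,
\begin{equation}\label{cocycle}
\Phi(\Pi)=-a\log X_h+\Phi(\Pi^h)\pmod d .
\end{equation}
Let $\eta\le z_0\wedge\frac12$. On $E_{h,\eta}\subset A$, \eqref{cocycle} shows that
$\Phi(\Pi^h)$ is $\G_h$-measurable. By Lemma~\ref{key} and \eqref{access}, $\Phi$ is thus
$\P_w$-almost surely constant for some $w\le\eta$. The constant is $0$, because
$A\subset\{\zeta>w\}$. Letting $\eta\to0$, we get $\Phi=0$ almost surely, and
\eqref{cocycle} becomes \eqref{lattice}.

Suppose that $c=0$, and take any $h$. Each block $B$ of $\Pi(h)$ is last with conditional
probability $\bar G(W(B))>0$. So \eqref{lattice} implies that $a\log|B|\in d\Z$ for all these
blocks. By (F2), $a\xi_h\in d\Z\cup\{\infty\}$ almost surely. Hence the L\'evy measure of
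$a\xi$ is carried by $d\Z$, which is \eqref{geo} with $r=e^{-d/a}$. Conversely, \eqref{geo}
clearly forces $\Delta\in a\log(1/r)\Z$. This settles the case $c=0$.

Suppose that $c>0$. By \eqref{access} and \eqref{lattice}, $ach\in d\Z$. With positive
probability there is a dislocation before stage $h$, and then $X_h<e^{-ch}$. So there is a
rational $q>0$ with $\P(X_h=e^{-(1+q)ch})>0$. By (F2), $qch$ is an atom of the law of
$\xi_h-ch$. But the finite atoms of the variables $\xi_u-cu$, $u>0$, all lie in one countable
set. Indeed, there are none if the L\'evy measure is infinite \cite[Theorem 27.4]{Sato}, and
otherwise they are finite sums of atoms of the L\'evy measure. So $\Delta$ is arithmetic for at
most countably many $h$.
\end{proof}

We fix such an $h$ from now on.

\section{The mean of the renewal process}\label{secMean}

The aim of this section is the following result.

\begin{prop}\label{mean}
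We have $\mu<\infty$ if and only if \eqref{H} holds.
\end{prop}

It follows at once from Lemmas~\ref{meanH} and~\ref{Hp} below.

\subsection{An invariant measure for the threshold}

Define measures $\pi$ and $\rho$ on $[0,z^*)$, and a function $H$, by
\[
\pi(g)=\Q\Bigl[\int_h^{u_1+h}g(W_v)\,\dd v\Bigr],\qquad
\rho(\dd w)=\frac{\pi(\dd w)}{\bar G(w)},\qquad H(z)=\rho([0,z]).
\]
The limits of integration are chosen so that
\begin{equation}\label{stop}
A\cap\{v<u_1+h\}\in\G_v\qquad\text{for }v\ge h .
\end{equation}

\begin{lem}\label{inv}
We have $0<H(z)<\infty$ for $0<z<z^*$. For $u\ge0$ and measurable $g\ge0$,
\begin{equation}\label{invariance}
\int\rho(\dd w)\,\E[g(W_u^w);\zeta>w]=\pi(g).
\end{equation}
\end{lem}

\begin{proof}
For $v\in[h,2h)$ and $\eta\le1/2$, the event $E_{v,\eta}$ is contained in
$A\cap\{v<u_1+h\}$. So $H(z)>0$ by \eqref{access}.

By \eqref{back}, $\pi([0,z])$ is at most $h$ times the $\Q$-expected number of $n\ge1$ with
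$nh\le u_1$ and $W_{nh}\le\psi_h(z)$. Take $k,\beta$ from Lemma~\ref{reach} for the level
$\psi_h(z)$. Let $N_1$ be the first $n\ge1$ with $W_{nh}\le\psi_h(z)$, and $N_{j+1}$ the first
such $n>N_j+k$. Then $\Q(N_{j+1}h\le u_1)\le(1-\beta)\Q(N_jh\le u_1)$. The expected number in
question is therefore at most $(k+1)/\beta$, and $H(z)<\infty$.

Let $g$ be bounded. By Lemma~\ref{key}, \eqref{flow} and \eqref{stop}, the left-hand side of
\eqref{invariance} equals $\Q[\int_{h+u}^{u_1+h+u}g(W_v)\dd v]$. By \eqref{forget} and
Proposition~\ref{regen}, the integrals of $g(W_v)$ over $[h,h+u]$ and over $[u_1+h,u_1+h+u]$
have the same finite mean under $\Q$. This proves \eqref{invariance} for bounded $g$, and hence
in general.
\end{proof}

\begin{lem}\label{meanH}
We have $\mu<\infty$ if and only if $\E[H(\zeta)/\zeta;\ \zeta\le z_1]<\infty$.
\end{lem}

\begin{proof}
Let $R=\int_h^{u_1+h}\ind{Z_v\le z_1}Z_v^{-1}\dd v$. By Lemma~\ref{key}, \eqref{stop} and the
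continuity of $G$,
\[
\Q[R]=\int\rho(\dd w)\,\E[1/\zeta;\ w<\zeta\le z_1]=\E[H(\zeta)/\zeta;\ \zeta\le z_1].
\]
We work under $\Q$. By Birkhoff's theorem, $k^{-1}\sum_{j<k}R(\Pi_j)$ converges almost surely to
a variable $\bar R\in[0,\infty]$ with $\Q[\bar R]=\Q[R]$. By \eqref{I},
\[
I_{u_k+h}=S_k+\log\zeta-\log\bigl(\zeta(\Pi_k)-T_h(\Pi_k)\bigr).
\]
The law of the last term does not depend on $k$, so $I_{u_k+h}/k\to\mu$ in probability.
Splitting the integral $I$ according to whether $Z_v\le z_1$,
\[
\sum_{j<k}R(\Pi_j)\le I_{u_k+h}\le I_h+\sum_{j<k}R(\Pi_j)+\frac{u_k+h}{z_1}.
\]
By Lemma~\ref{rec}, $u_k+h\le(\kappa^{-1}+o(1))I_{u_k+h}$. As $\kappa z_1>1$, the last term can
be absorbed, and we obtain $(1-(\kappa z_1)^{-1})\mu\le\bar R\le\mu$ almost surely.
\end{proof}

This already shows that $\mu<\infty$ when $\E[1/\zeta]<\infty$, which covers \eqref{L}. The next
subsection is needed only for the exact criterion.

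\subsection{The invariant measure near zero}

Fix $y_0>0$ with $2^{a+2}y_0<z^*$. In equilibrium, the upward jumps of the threshold must balance
its downward drift. This yields the following bound.

\begin{lem}\label{flux}
For $0<y\le y_0$, we have $\int ys_2^a\,H(ys_2^a)\,\nu(\dd\s)\le CH(y)$.
\end{lem}

\begin{proof}
Let $g(w)=(y-w)^+$, and let $\mathbf N$ be the measure $\rho(\dd w)\otimes\P$ restricted to
$\{\zeta>w\}$. By Lemma~\ref{inv}, $\mathbf N[g(w)]=\mathbf N[g(W_u^w)]<\infty$. Since
$W_u^w\ge w-u$ by \eqref{back},
\begin{equation}\label{balance}
\mathbf N\bigl[(g(w)-g(W_u^w))^+\bigr]=\mathbf N\bigl[(g(W_u^w)-g(w))^+\bigr]
\le u\,\mathbf N(W_u^w\le y)\le uH(y).
\end{equation}

Fix $w$ and $\delta>0$, and let $\Gamma=\{\s:s_2>\delta,\ ys_2^a\ge w\}$, a set of finite
$\nu$-measure. Consider the event that $[0,u]\times\Gamma$ contains exactly one atom $(v,\s)$,
that $m_u^a\ge s_1^a/2$, and that both $\zeta_{v,2}$ and $\zeta(\Pi^{L_u})$ exceed $2^{a+2}y_0$.
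As $u\to0$, it occurs, with the atom in $\dd\s$, with probability
$(1+o(1))\,u\,\bar G(2^{a+2}y_0)^2\,\nu(\dd\s)$, uniformly on $\Gamma$.

On this event, $L_u$ and the second piece of the atom both die after time $2^{a+1}ys_2^a$. At
least one of them is disjoint from $B_u$. Hence $\zeta>w$ and, for $u\le2^ay\delta^a$,
\eqref{back} gives $W_u^w\ge D_u-u\ge2^ays_2^a$. As $s_2\le1/2$ and $w\le ys_2^a$, it follows that
$g(w)-g(W_u^w)\ge(2^a-1)ys_2^a$. Letting $u\to0$ and then $\delta\to0$,
\[
\liminf_{u\to0}\frac1u\,\E\bigl[(g(w)-g(W_u^w))^+;\zeta>w\bigr]
\ge\frac1C\int ys_2^a\,\ind{w\le ys_2^a}\,\nu(\dd\s).
\]
Integrate against $\rho$, and use Fatou's lemma and \eqref{balance}.
\end{proof}

\begin{lem}\label{Hp}
For $0<z\le y_0/2$, we have $C^{-1}p(z)\le H(z)\le Cp(z)$.
\end{lem}

\begin{proof}
\emph{Step 1: the lower bound.} Let $V_u^w=V_u\vee\bigl(m_u^{-a}(w-\ell_u)\bigr)$, with
$V^w_u=\infty$ if $m_u=0$. This is the Markov process $V$ started from $w$. The event
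$\{\zeta>w,B_u=L_u\}$ equals $\{\zeta(\Pi^{L_u})>V_u^w\}$, and on it $W_u^w=V_u^w$. Restricting
the left-hand side of \eqref{invariance} to this event gives
$\int\rho(\dd w)\E[(g\bar G)(V_u^w)]\le\rho(g\bar G)$, that is,
\begin{equation}\label{excessive}
\int\rho(\dd w)\,\P(V_u^w\in\cdot\,)\le\rho\qquad\text{on }[0,z^*).
\end{equation}
For $u>0$, choose $w_u>0$ with $\P(\ell_u\ge w_u)\ge1/2$. By Lemma~\ref{lemV}(iii),
\begin{equation}\label{harris}
\P(V_u^w\le z)\ge\tfrac12\P(V_u\le z)\qquad\text{for }w\le w_u,\ z\geq0 .
\end{equation}
Taking $u=1$ in the last two displays, we get $H(z)\ge\frac12H(w_1)p(z)$.

\emph{Step 2: departures from the locally largest block.} For $f\ge0$, set
\[
\mathcal Jf(w)=\int\nu(\dd\s)\sum_{i\ge2:\,s_i>0}
\E\Bigl[f\Bigl(s_i^{-a}\bigl(w\vee\sup_{j\ne i}s_j^a\zeta_j\bigr)\Bigr)\Bigr],
\]
and define a measure $\sigma$ by $\sigma(f)=\rho(\mathcal Jf)$. For fixed $\s$ and $y>0$, the
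events $\{\zeta_i>y,\ \sup_{j\ne i}s_j^a\zeta_j\le ys_i^a\}$, for $i\ge2$ with $s_i>0$, are
disjoint. Each is contained in $\{\zeta_1\le ys_2^a/s_1^a\}$. Hence, for $y\le y_0$,
\[
\sigma([0,y])\le\frac1{\bar G(y_0)}\int_{\{s_2>0\}}H(ys_2^a)\,G(ys_2^a/s_1^a)\,\nu(\dd\s).
\]
The set $\{s_1\le1/2\}$ has finite measure and contributes at most $CH(y)$. On its complement
$G(ys_2^a/s_1^a)\le Cys_2^a$ by Lemma~\ref{lemG}, and Lemma~\ref{flux} applies. So there is a
constant $C_0$ with $\sigma([0,y])\le C_0H(y)$ for $y\le y_0$. Integrating over level sets,
\begin{equation}\label{sigma}
\sigma(f)\le C_0\,\rho(f)\qquad
\text{for all nonincreasing $f\geq0$ which vanish on }(y_0,\infty).
\end{equation}

\emph{Step 3: the upper bound.} Fix $\eta\in(0,1)$ with $\eta\le y_0/2$ and $C_0\eta\le1/2$. For
$u\le\eta$, let
\[
q_u(w)=\P(\zeta>w,\ W_u^w\le z).
\]
This function is nonincreasing, it vanishes for $w>y_0$ by \eqref{back}, and
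$\rho(q_u)=\pi([0,z])$ by \eqref{invariance}.

If $B_\eta\ne L_\eta$, then $B_\eta$ descends from exactly one side piece, say piece $i\ge2$ of the
atom at stage $v\le\eta$. Writing $\zeta_{v,1}=\zeta(\Pi^{L_v})$, the threshold of this piece at
birth, including the extra competitor $w$, is
\[
w'=s_i(v)^{-a}\Bigl(V^w_{v-}\vee\sup_{j\ne i}s_j(v)^a\zeta_{v,j}\Bigr).
\]
It does not involve the evolution $\Pi'$ of the piece itself. The event that $\zeta>w$, that
$B_\eta$ descends from this piece and that $W_\eta^w\le z$ is
$\{\zeta(\Pi')>w',\ W^{w'}_{\eta-v}(\Pi')\le z\}$. Summing over the side pieces with the Mecke
formula,
\[
q_\eta(w)\le\ind{w\le y_0}\P(V_\eta\le z)
+\int_0^\eta\E\bigl[\mathcal Jq_{\eta-v}(V_v^w)\bigr]\dd v .
\]
The function $\mathcal Jq_{\eta-v}$ vanishes on $(y_0,\infty]$. We may therefore integrate against
$\rho$ and use \eqref{excessive} and \eqref{sigma}, to get
\[
\pi([0,z])\le H(y_0)\P(V_\eta\le z)+C_0\eta\,\pi([0,z]).
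\]
As $\pi([0,z])$ is finite, $\bar G(y_0)H(z)\le\pi([0,z])\le2H(y_0)\P(V_\eta\le z)$. Finally, the
Markov property of $V$ and \eqref{harris} give
$p(z)\ge\frac12\P(V_{1-\eta}\le w_\eta)\P(V_\eta\le z)$, where $\P(V_{1-\eta}\le w_\eta)>0$ by
Lemma~\ref{lemV}(i).
\end{proof}

\section{Convergence of the fragmentation}\label{secConv}

We now prove Theorem~\ref{main}. A degenerate fragmentation satisfies the conclusion of part (iii),
by Proposition~\ref{exist}, and violates \eqref{H}, by Lemma~\ref{nec} below (whose proof uses only
Sections~\ref{secBack} and~\ref{secExt}). We may thus assume nondegeneracy, so that \eqref{H} means
$\mu<\infty$.

Let $\hat F(t)=F((\zeta-t)-)$, and for a path $f$ and $x\in\mathbb R$, let
$(\Theta_xf)(t)=e^{x/a}f(e^{-x}t)$. Then $\Theta_x\Theta_y=\Theta_{x+y}$,
$\hat F_\eps=\Theta_{\log(1/\eps)}\hat F$, and $(x,f)\mapsto\Theta_xf$ is continuous for the
Skorokhod topology. After time $D_u$, all blocks descend from $B_u$. Since $D_u<\zeta$ and
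$X_u\to0$, this gives $\hat F(0)=\mathbf 0$. Since $T_u\uparrow\zeta$ and $X_u>0$, we also have
$\hat F(t)\ne\mathbf 0$ for $t>0$. At a regeneration $D_u\le T_u+X_u^az_0$, and therefore
\begin{equation}\label{exact}
\hat F=\Theta_{-S_k}\hat F(\Pi_k)\qquad\text{on the interval }
\bigl[0,\ e^{-S_k}(\zeta(\Pi_k)-z_0)\bigr),
\end{equation}
which is nonempty by \eqref{onA}.

\subsection{The limit process}

Assume that $\mu<\infty$. Extend the stationary sequence $(\Pi_k)_{k\ge0}$ to $k\in\Z$, and let
$(\Pi_k^*)_{k\in\Z}$ have the law of this extension weighted by $\Delta(\Pi_0)/\mu$. Put
$\Delta_k^*=\Delta(\Pi_k^*)$, let $U$ be an independent uniform variable on $[0,1]$, and define
\[
S_1^*=U\Delta_0^*,\qquad S^*_{k+1}=S_k^*+\Delta_k^*,\quad k\in\Z .
\]
In the geometric case, put $d=a\log(1/r)$ and take $S_1^*=d\lceil U\Delta_0^*/d\rceil$ instead. By
Proposition~\ref{regen}, $\Pi_1^*$ has law $\Q$ and is independent of $S_1^*$. The law of $S_1^*$ is
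the limiting overshoot law in the renewal theorem \cite[Chapter XI]{Feller}.

\begin{defn}\label{defC}
The process $C_\infty$ is given, for every $k\in\Z$, by
\[
C_\infty=\Theta_{-S_k^*}\hat F(\Pi_k^*)\qquad\text{on the interval }
\bigl[0,\ e^{-S_k^*}(\zeta(\Pi_k^*)-z_0)\bigr).
\]
\end{defn}

These prescriptions agree for any $j<k$, by \eqref{exact} applied to $\Pi_j^*$. The intervals cover
$[0,\infty)$ almost surely. Indeed, before weighting, $S_k^*\to-\infty$ as $k\to-\infty$ and the
positive variables $\zeta(\Pi_k^*)-z_0$ are identically distributed, and weighting preserves almost
sure statements. So $C_\infty$ is c\`adl\`ag, and it equals $\mathbf 0$ exactly at $t=0$.

For $M>0$, with $M\in d\Z$ in the geometric case, let $J^*=\min\{k:S_k^*>-M\}$. Then
\begin{equation}\label{stat}
(S^*_{J^*}+M,\ \Pi^*_{J^*})\overset{\mathrm{law}}=(S_1^*,\ \Pi_1^*).
\end{equation}
This is the usual stationarity of a length-biased marked renewal process. To check it, write an
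expectation as $\mu^{-1}$ times the unweighted expectation of an integral over the value
$y\in(0,\Delta_0^*]$ of $S_1^*$. On $\{J^*=k\}$, take $S_k^*+M$ as the new variable and shift indices by
$k-1$. The constraints $0<y\le\Delta_0^*$ then become events which, as $k$ varies, partition the space.
In the geometric case the integral is $d$ times a sum over $d\Z$.

\subsection{Proof of Theorem~\ref{main}(i) and (ii)}

Let $x=\log(1/\eps)\to\infty$. In the geometric case we take $x$ and $M$ in $d\Z$. Fix $j$ and an event
$E\in\K_j$ of positive probability, and work under $\P(\,\cdot\mid E)$. Put
\[
J=\min\{k\ge j:S_k>x-M\},\qquad O_x=S_J-(x-M).
\]
Since $J$ is a stopping time for $(\K_k)$, Proposition~\ref{regen} shows that $\Pi_J$ has law $\Q$ and is
independent of $O_x$. By Lemma~\ref{arith} and the renewal theorem, $O_x$ converges in law to $S_1^*$.
Hence, as $x\to\infty$,
\begin{equation}\label{approx}
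\Theta_{M-O_x}\hat F(\Pi_J)\xrightarrow{\ \mathrm{law}\ }C^M:=\Theta_{M-S_1^*}\hat F(\Pi_1^*).
\end{equation}
By \eqref{exact}, the left-hand side coincides with $\hat F_\eps$ up to time
$e^{M-O_x}(\zeta(\Pi_J)-z_0)$. This time converges in law to
$t_M=e^{M-S_1^*}(\zeta(\Pi_1^*)-z_0)$. Likewise, by Definition~\ref{defC} and \eqref{stat}, $C_\infty$
coincides with a copy of $C^M$ up to a time distributed as $t_M$.

Now $t_M\to\infty$ almost surely as $M\to\infty$, and for the usual Skorokhod metric two paths which agree
on $[0,t)$ are at distance at most $e^{-t}$. Letting $x\to\infty$ in \eqref{approx} and then $M\to\infty$
(see \cite[Theorem 3.2]{Bill}), we conclude that $\hat F_\eps$ converges in law to $C_\infty$ under
$\P(\,\cdot\mid E)$. The algebra $\bigcup_j\K_j$ generates $\sigma(\Pi)$, so the same holds for every
$E\in\sigma(\Pi)$ of positive probability. This gives joint convergence with $\zeta$, and independence in
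the limit.

In the geometric case, the limit along $\log(1/\eps)=d(n+y)$, $y\in[0,1)$, is $\Theta_{dy}C_\infty$. It is
not identically $\mathbf 0$ and its nonzero masses lie in $r^{\Z-y}$, so these limits are distinct. This
proves (ii).

In the nongeometric case, $\Theta_yC_\infty$ is the limit in law of $\Theta_{x+y}\hat F$, so it has the law
of $C_\infty$. This is the asserted self-similarity. Finally, suppose that $\nu(s_2>\delta)>0$ and fix
$i\geq1$ and $\theta\in(0,z^*)$. Take $0<u<(\delta^{i+1}/2)^a\theta$ small. With positive probability, $[0,u]$
contains exactly $i$ atoms with $s_2>\delta$, each has $\zeta_{v,2}>\theta$, and $m_u>\delta^i/2$. Their second
pieces are then born before time $u$ and die after it, so $\P(F_i(u)>0)>0$. Under $\Q$, the large block of
$\Pi(h)$ starts a fresh fragmentation after time $z_0$. By Definition~\ref{defC} with $k=1$, it follows that
with positive probability $C_{\infty,i}>0$ on an interval. Fubini's theorem and self-similarity give
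$\P(C_{\infty,i}(1)>0)>0$.\qed

\subsection{Proof of Theorem~\ref{main}(iii)}

Assume that $\mu=\infty$. Fix $K,\delta>0$, take $\eps$ with $K\eps^{1/a}<1$, and let
\[
\Omega_\eps=\{\|F(\zeta-\eps)\|_1\le K\eps^{1/a}\}.
\]
We show that $\Omega_\eps$ makes a renewal near $\log(1/\eps)$ likely. Let $\tau$ be the first multiple of
$\eps/2$ at which the total mass is at most $K\eps^{1/a}$. On $\Omega_\eps$ we have $\zeta-\tau\ge\eps/2$.
The blocks present at time $\tau$ have masses $\eps^{1/a}y_i$ with $\sum_iy_i\le K$. Since $\tau$ takes
countably many values, (F1) shows that they evolve as independent copies $\Pi^{(i)}$ of $\Pi$.

By \eqref{mom} with $q=2$, we can choose $\eta>0$ so that
\[
\P\bigl(\exists i:\ y_i\le\eta,\ y_i^a\zeta(\Pi^{(i)})\ge1/2\bigr)\le CK\eta\le\delta .
\]
There are at most $K/\eta$ other blocks. Choose $z<z^*$ and $\eta'>0$ with
$(K/\eta)\,\P(Z_h>z\text{ or }X_h<\eta')\le\delta$. None of these choices depends on $\eps$. On
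$\Omega_\eps$, let $v$ be the stage with $T_v=\tau$, and let $n=\lceil v/h\rceil$. Then $\Pi^v$ is one of the
$\Pi^{(i)}$. Outside an event of probability $2\delta$, \eqref{back} gives
\begin{equation}\label{good}
\eta\eta'\le\eps^{-1/a}X_{nh}\le K,\qquad W_{nh}\le\psi_h(z).
\end{equation}

Let $N$ be the first $n$ satisfying \eqref{good}. It is a stopping time for $(\G_{nh})$, and
$\P(N<\infty)\ge\P(\Omega_\eps)-2\delta$. By Lemma~\ref{reach}, there are $\beta>0$ and $C$, independent of
$\eps$, such that
\[
\beta\,\P(N<\infty)\le\P\bigl(\exists k:\ |S_k-\log(1/\eps)|\le C\bigr).
\]
As $\mu=\infty$, Blackwell's renewal theorem \cite[Chapter XI]{Feller} shows that the right-hand side tends to
$0$ with $\eps$. Hence $\limsup_{\eps\to0}\P(\Omega_\eps)\le2\delta$, and $\delta$ and $K$ were arbitrary.\qed

\section{Discussion of the criterion}\label{secCrit}

It remains to prove Theorem~\ref{crit}. We begin with a slightly stronger form of the necessity statement.

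\begin{lem}\label{nec}
If $\Lambda<\infty$ and \eqref{L} fails, then \eqref{H} fails. This applies to every degenerate fragmentation.
\end{lem}

\begin{proof}
By Lemma~\ref{lemV}(iv), $p(z)\ge p(0)>0$. So it suffices to show that $\E[1/\zeta]=\infty$. Let
$\gamma(z)=\nu(s_1\le z^{3/a})$. For small $z$, call an atom \emph{large} if $s_1\le z^{3/a}$ or $Y_v>z$. Since
$z\lambda(z)\le\Lambda$, large atoms arrive at rate at most $\gamma(z)+\lambda(z)\le(1+\Lambda)/z$. If
$s_1\le z^{3/a}$, then \eqref{mom} with $q=2$ gives
\[
\P\Bigl(\sup_{j\ge1}s_j^a\zeta_j>z\Bigr)\le Cz^{-2/a}s_1\le\tfrac12 .
\]
Suppose that the first large atom occurs before stage $z$, has $s_1\le z^{3/a}$, and that all its pieces,
including the largest, satisfy $s_j^a\zeta_{v,j}\le z$. Then $\zeta\le2z$. Hence
$G(2z)\ge\frac12e^{-1-\Lambda}z\gamma(z)$ for small $z$. When \eqref{L} fails,
$\int_{0+}\gamma(z)\,\dd z/z=\infty$, and so $\E[1/\zeta]=\int_0^\infty G(z)z^{-2}\dd z=\infty$.
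\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
(i) We use a classical identity for exponential functionals (see \cite{BY}), whose proof is short. Under
\eqref{L}, $m$ never vanishes, and $\ell^{(u)}=m_u^{-a}(\ell_\infty-\ell_u)$ has the law of $\ell_\infty$ for
every $u$. Moreover
\[
\int_0^1\frac{\dd u}{\ell^{(u)}}=-a\log m_1+\log\ell^{(0)}-\log\ell^{(1)} .
\]
The variable $\log\ell_\infty$ is integrable, by Lemma~\ref{lemG} and because $\ell_\infty\le\zeta$. Taking
expectations,
\[
\E\Bigl[\frac{p(\zeta)}\zeta\Bigr]\le\E\Bigl[\frac1{\ell_\infty}\Bigr]
=a\Bigl(c+\int\log(1/s_1)\,\nu(\dd\s)\Bigr)<\infty .
\]

(ii) Jensen's inequality and \eqref{mom} with $q=1\vee a$ give
$\E[\sup_{j\ge2}s_j^a\zeta_j]\le C(1-s_1)^a$. So the hypothesis implies $\Lambda<\infty$, and we conclude by
(i) and Lemma~\ref{nec}.

(iii) Fix $\theta\in(0,z^*)$. There is $\beta>0$ such that
$\lambda(y)\ge\bar G(\theta)\,\nu(s_2^a>y/\theta)\ge\beta/y$ for small $y$. By Lemma~\ref{lemV}(ii),
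$p(z)\le Cz^\beta$. Since $G(z)\le Cz$, \eqref{H} follows.
\end{proof}

\appendix
\section{Appendix: path regularity}

The coordinates $F_i$ are c\`adl\`ag \cite{B02,Book}. The following lemma upgrades this to the
$\ell_1$-distance.

\begin{lem}
Let $M_\delta(t)=\sum_iF_i(t)\ind{F_i(t)\le\delta}$. Almost surely $\sup_tM_\delta(t)\to0$ as $\delta\to0$.
Consequently $F$ is c\`adl\`ag in $\mathcal S$.
\end{lem}

\begin{proof}
Let $A_\delta(i,j)$ be the event that, at some common time, the integers $i$ and $j$ both lie in blocks with
masses in $(0,\delta]$. Then
\[
\sup_tM_\delta(t)^2\le\liminf_{n\to\infty}n^{-2}\sum_{i\ne j\le n}\mathbf 1_{A_\delta(i,j)} .
\]
By Fatou's lemma and exchangeability, it suffices to show that $\bigcap_\delta A_\delta(1,2)$ is a null event.
On this event neither $1$ nor $2$ becomes dust at a finite stage, and $e_1=e_2$. So it is null if $\xi$ has a
positive killing rate. Otherwise, $1$ and $2$ lie in distinct blocks at some integer stage. Given the history up
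to that stage, $e_1$ and $e_2$ are independent affine images of copies of $\int_0^\infty e^{-a\xi_v}\dd v$. Such
an integral has no atom unless $\xi$ is deterministic \cite{BLM}, so the event is again null.

Since $F_i\le1/i$, it follows that $\sup_t\sum_{i>n}F_i(t)\to0$. Thus $F$ is a uniform limit of c\`adl\`ag paths.
\end{proof}

\end{document}
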